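\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title[Orlicz interpolation with arbitrary Lorentz endpoints]{The Marcinkiewicz interpolation theorem for Orlicz spaces with arbitrary Lorentz endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of Orlicz spaces between which every quasilinear operator satisfying
\[
\|Tf\|_{L_{q_i,s_i}}\le C\|f\|_{L_{p_i,r_i}},\qquad i=0,1,
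\]
is bounded. The eight indices are arbitrary in $(0,\infty]$, subject to $p_0\ne p_1$ and $q_0\neq q_1$. The Orlicz functions need not be convex or doubling. The criterion is that two explicit plane sets have finite measure. It reduces to a pointwise inequality for all pairs precisely when $1/p_i-1/q_i+(1/s_i-1/r_i)_+\ge0$ for $i=0,1$. The theorem of Kerman, Rawat and Singh is the case $1<p_i=q_i<\infty$, $1\le r_i<\infty$, $s_i=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\mu)$ and $(Y,\nu)$ be $\sigma$-finite measure spaces. Write $S(X,\mu)$ for the simple functions supported on sets of finite measure, $M(Y,\nu)$ for the measurable functions on $Y$, and $f^*$ for the decreasing rearrangement of $f$. Fix indices
\begin{equation}\label{indices}
0<p_0<p_1\le\infty,\qquad 0<q_0,q_1\le\infty,\quad q_0\ne q_1,\qquad 0<r_i,s_i\le\infty,
\end{equation}
where, as usual, $r_1=\infty$ if $p_1=\infty$, and $s_i=\infty$ if $q_i=\infty$. Let $W$ be the class of maps $T:S(X,\mu)\to M(Y,\nu)$ such that, for some $C_T\ge1$,
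\begin{gather}
(T(f+g))^*(t)\le C_T\big[(Tf)^*(t/C_T)+(Tg)^*(t/C_T)\big],\qquad (T(af))^*=|a|(Tf)^*,\label{ql}\\
\|Tf\|_{L_{q_i,s_i}(Y,\nu)}\le C_T\|f\|_{L_{p_i,r_i}(X,\mu)},\qquad i=0,1.\label{ends}
\end{gather}
Every quasilinear operator satisfies \eqref{ql}.

By an \emph{Orlicz function} we mean a left-continuous $A:[0,\infty)\to[0,\infty]$, with $A(0)=0$, which is not identically $0$ or $\infty$ on $(0,\infty)$ and for which $A(t)/t^\gamma$ is nondecreasing for some $\gamma>0$. Young functions have $\gamma=1$. The space $L_A$ carries the gauge $\|f\|_A=\inf\{\lambda>0:\int A(|f|/\lambda)\le1\}$. We call $(A,B)$ an \emph{interpolation pair} if each $T\in W$ admits a constant $C$ with
\[
\|Tf\|_{L_B(Y,\nu)}\le C\|f\|_{L_A(X,\mu)},\qquad f\in S(X,\mu).
\]

Sufficient conditions for this go back to Marcinkiewicz and Zygmund \cite{Zy}, Torchinsky \cite{To} and Str\"omberg \cite{St}. Cianchi \cite{Ci98,Ci99} obtained sharp conditions for operators of weak and restricted weak type, including off-diagonal ones with $p_i\le q_i$. Kerman, Phipps and Pick \cite{KPP} considered $p_i=q_i$, $r_i=s_i=\infty$. Our starting point is the following theorem, whose conditions we have rewritten by an integration by parts. Here and below, $L^a(I)$ refers to the measure $dz/z$, and
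\[
\frac1{a_i}=\Big(\frac{p_i}{r_i}-1\Big)_+,\qquad \frac1{b_i}=\Big(1-\frac{q_i}{s_i}\Big)_+ .
\]

\begin{theorem}[Kerman, Rawat and Singh \cite{KRS}]\label{krs}
Let $1<p_i=q_i<\infty$, $1\le r_i<\infty$ and $s_i=\infty$. Let the measure spaces be nonatomic and of infinite measure, with $Y$ separable. Young functions $A,B$ form an interpolation pair if and only if, for some $C$ and all $t>0$,
\[
\Big\|\frac{z^{p_0}}{A(Cz)}\Big\|_{L^{a_0}(t,\infty)}\int_0^t\frac{B(z)}{z^{p_0+1}}\,dz\le1
\quad\text{and}\quad
\Big\|\frac{z^{p_1}}{A(Cz)}\Big\|_{L^{a_1}(0,t)}\int_t^\infty\frac{B(z)}{z^{p_1+1}}\,dz\le1 .
\]
\end{theorem}

The proof in \cite{KRS} uses a Calder\'on operator that dominates $(Tf)^*$ and commutes with dilations. Commutation is lost off the diagonal, and a pointwise bound for $(Tf)^*$ does not capture \eqref{ends} when $s_i<\infty$. Kub\'i\v cek \cite{Ku} has recently proved Calder\'on-type theorems for some endpoints with $r_i\le s_i$. Edmunds, Krej\v c\'i, Mihula and Pick \cite{EKMP} have treated sequence spaces, for $A=B$ and the endpoints $\ell_1\to\ell_{1,\infty}$, $\ell_\infty\to\ell_\infty$.

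The closest work allowing $r_i>s_i$ is Ovchinnikov's. For \emph{linear} operators on \emph{Banach} couples he found the optimal theorem in the Lorentz scale \cite{Ov88} and described the orbits in couples of weighted Lebesgue spaces \cite{Ov05}. He also proved embedding and sharp interpolation theorems for generalized Lions--Peetre spaces, a family which includes the Orlicz spaces intermediate between two Lebesgue spaces \cite{Ov11,Ov12,Ov14}. Our results overlap with his in that setting. The purpose of this paper is to give an explicit criterion valid for all indices \eqref{indices}, all Orlicz functions and the whole nonlinear class $W$.

To state it, put
\[
\delta=\frac1{p_0}-\frac1{p_1},\qquad \delta'=\frac1{q_0}-\frac1{q_1},\qquad
h_i=\Big(\frac1{s_i}-\frac1{r_i}\Big)_+,\qquad \kappa_i=\frac1{p_i}-\frac1{q_i}+h_i .
\]
Let $I_0=(1,\infty)$ and $I_1=(0,1)$. Let $I_i'=(0,1)$ if $q_i$ is the smaller of $q_0,q_1$, and $I_i'=(1,\infty)$ otherwise. Define
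\begin{equation}\label{AiBi}
A_i(t)=\Big\|\frac{z^{p_i}}{A(zt)}\Big\|_{L^{a_i}(I_i)}^{-1},\qquad
B_i(t)=\Big\|\frac{B(zt)}{z^{q_i}}\Big\|_{L^{b_i}(I_i')},
\end{equation}
except that $A_1=A$ if $p_1=\infty$, and $B_i=B$ if $q_i=\infty$. With $F^{-1}(y)=\sup\{t\ge0:F(t)\le y\}$, define $\varphi_i,\psi_i$ on $(0,\infty)$ by
\[
\varphi_i(u^\delta)=u^{1/p_i}A_i^{-1}(1/u),\qquad \psi_i(v^{\delta'})=v^{1/q_i}B_i^{-1}(1/v).
\]
Finally, let
\[
\Omega_i(C)=\big\{(\e,\lambda)\in(0,1)\times(0,\infty):\ C\e^{-\kappa_i}\psi_i(\e^{\kappa_0-\kappa_1}t)<\lambda<\varphi_i(t)\ \text{ for some }t>0\big\},
\]
and let $|\Omega|$ denote the measure of $\Omega$ with respect to $d\e\,d\lambda/\lambda$.

\begin{mainthm}\label{A}
Assume \eqref{indices}, let $A,B$ be Orlicz functions, and let both measure spaces be nonatomic and of infinite measure. The following are equivalent:
\begin{enumerate}
\item $(A,B)$ is an interpolation pair;
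\item there is $C>0$ such that $|\Omega_0(C)|+|\Omega_1(C)|<\infty$.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds for arbitrary $\sigma$-finite spaces. If $r_0,r_1\ge1$, and either $p_0>1$ or $p_0=r_0=1$, then $(2)$ already follows from the boundedness of the positive linear operators in $W$.
\end{mainthm}

Condition (2) contains conditions of both the Muckenhoupt and the Maz'ya--Rosin type, familiar from weighted Hardy inequalities \cite[\S1.3]{Ma}.

\begin{mainthm}\label{B}
In the setting of Theorem~\ref{A}, every interpolation pair satisfies, for some $C$,
\begin{equation}\label{point}
\varphi_i(t)\le C\psi_i(t),\qquad t>0,\quad i=0,1.
\end{equation}
If $\kappa_0,\kappa_1\ge0$, then \eqref{point} is also sufficient. If $\min(\kappa_0,\kappa_1)<0$, it is insufficient for some $A,B$. If $\kappa_0=\kappa_1=-\kappa<0$, the necessary and sufficient condition is
\begin{equation}\label{MR}
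\int_0^\infty\ \sup_{t:\,\varphi_i(t)>\lambda}\Big(\frac{\lambda}{\psi_i(t)}\Big)^{1/\kappa}\frac{d\lambda}\lambda<\infty,\qquad i=0,1 .
\end{equation}
\end{mainthm}

Note that $\kappa_i\ge0$ whenever $p_i\le q_i$, and also for every strong type estimate $L_{p_i}\to L_{q_i}$. On the diagonal we obtain Theorem~\ref{krs} for all values of the second indices.

\begin{mainthm}\label{C}
In the setting of Theorem~\ref{A}, let $p_i=q_i$ for $i=0,1$. The following are equivalent:
\begin{enumerate}
\item $(A,B)$ is an interpolation pair;
\item each $T\in W$ admits $K$ with $\int_YB(|Tf|)\,d\nu\le\int_XA(K|f|)\,d\mu$ for all $f\in S(X,\mu)$;
\item for some $C$ and all $t>0$, with the convention $0\cdot\infty=0$,
\[
\Big\|\frac{z^{p_0}}{A(Cz)}\Big\|_{L^{a_0}(t,\infty)}\Big\|\frac{B(z)}{z^{p_0}}\Big\|_{L^{b_0}(0,t)}\le1,\qquad
\Big\|\frac{z^{p_1}}{A(Cz)}\Big\|_{L^{a_1}(0,t)}\Big\|\frac{B(z)}{z^{p_1}}\Big\|_{L^{b_1}(t,\infty)}\le1 .
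\]
\end{enumerate}
When $p_1=\infty$, the last inequality is to be read as $B(t)\le A(Ct)$.
\end{mainthm}

Theorem~\ref{D} below extends Theorem~\ref{A} to finite measure and to sequence spaces. The degenerate cases $p_0=p_1$ and $q_0=q_1$, which are also excluded from the Marcinkiewicz theorem for Lorentz spaces, are not considered.

Section~2 passes to sequences and identifies $\varphi_i,\psi_i$ as embedding constants; the functions $A_i$ are modelled on those of Cianchi. In Section~3 we prove sufficiency by means of a decomposition of $Tf$, Theorem~\ref{orbit}. Its form, including the exponents $h_i$, is taken from Ovchinnikov's description of orbits \cite{Ov05}. We give a direct proof that needs neither linearity nor convexity. It uses two standard devices, sparse discretizing sequences \cite{BK} and random signs \cite{GP}. Section~4 proves necessity, Section~5 treats the particular cases, and Section~6 compares the conditions on an example.

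\section{Background}

\subsection{}
Fix $\gamma\in(0,1]$ serving for both $A$ and $B$. Constants implicit in $\lesssim$ and $\approx$ depend only on the indices, on $\gamma$ and on $C_T$, unless we say otherwise. So do the small positive constants denoted by $c$.

For $F=A,B,A_i,B_i$ we have $F(at)\le a^\gamma F(t)$ when $0<a\le1$. Hence
\begin{equation}\label{inv}
F^{-1}(y)\le F^{-1}(ay)\le a^{1/\gamma}F^{-1}(y),\qquad a\ge1 .
\end{equation}
Thus $\varphi_i$ and $\psi_i$ are continuous, and $\Omega_i(C)$ is open. We allow $\varphi_i\equiv\infty$ and $\psi_i\equiv0$; always $\varphi_i>0$ and $\psi_i<\infty$.

For a sequence $x=(x_k)_{k\in\Z}$ put
\[
\|x\|_{p,r}=\|(2^{k/p}x_k)\|_{\ell^r},\qquad \varrho_A(x)=\sum_k2^kA(|x_k|),
\]
and let $\|x\|_A$ be the gauge of $\varrho_A$. We abbreviate
\[
\|x\|_i=\|x\|_{p_i,r_i},\qquad [y]_i=\|y\|_{q_i,s_i}.
\]
Two facts about $\ell^r$, $0<r\le\infty$, will be used without comment. The $\eta$-th power of its quasinorm is subadditive for $\eta\le\min(1,r)$, and convolution with a geometrically decaying sequence is bounded on it.

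To a function $f$ we attach the sequence $\hat f=(f^*(2^k))_k$. By monotonicity,
\begin{equation}\label{hat}
\|\hat f\|_{p,r}\approx\|f\|_{L_{p,r}},\qquad \int A(|f|)\le\varrho_A(\hat f)\le2\int A(|f|).
\end{equation}
If the sets $P_k$ are disjoint and $\mu(P_k)\le2^{k+1}$, then
\begin{equation}\label{step}
\Big\|\sum_kx_k\chi_{P_k}\Big\|_{L_{p,r}}\lesssim\|x\|_{p,r},
\end{equation}
because the rearrangement of the sum at $2^{k+2}$ is at most $\sup_{l>k}|x_l|$. If $\mu(P_k)=2^k$, the reverse inequality holds too, since the rearrangement at $2^{k-1}$ is at least $|x_k|$. We also recall that, for $p<\infty$,
\begin{equation}\label{levels}
\|f\|_{L_{p,r}}^p\approx\|(2^{lp}M_l)_l\|_{\ell^{r/p}},
\end{equation}
where $M_l$ is the measure of $\{2^l\le|f|<2^{l+1}\}$, or else of $\{2^{l-1}<|f|\le2^l\}$. By \eqref{step} and its reverse, this applies to sequences, the point $k$ having mass $2^k$.

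\subsection{}
For $t>0$ consider the half-lines
\begin{align*}
D_0(t)&=\{k:2^{k\delta}\le t\},& D_1(t)&=\{k:2^{k\delta}\ge t\},\\
E_0(t)&=\{k:2^{k\delta'}\ge t\},& E_1(t)&=\{k:2^{k\delta'}\le t\}.
\end{align*}
Summing geometric series gives, for $i,i'\in\{0,1\}$,
\begin{equation}\label{half}
\|x\|_i\lesssim t^{i'-i}\|x\|_{i'}\ \text{ if }\supp x\subset D_i(t),\qquad
[y]_{i'}\lesssim t^{i-i'}[y]_i\ \text{ if }\supp y\subset E_i(t).
\end{equation}
For $\e>0$, $t=u^\delta=v^{\delta'}$, put
\[
\varphi_i(t,\e)=\e^{1/p_i}\varphi_i(\e^{-\delta}t)=u^{1/p_i}A_i^{-1}(\e/u),\qquad
\psi_i(t,\e)=\e^{1/q_i}\psi_i(\e^{-\delta'}t)=v^{1/q_i}B_i^{-1}(\e/v).
\]
The map $(\e,\lambda)\mapsto(\e,\e^{1/p_i}\lambda)$ preserves our measure. As $\kappa_0-\kappa_1=\delta-\delta'+h_0-h_1$, it carries $\Omega_i(C)$ onto
\[
\Omega_i'(C)=\big\{(\e,\lambda):0<\e<1,\ C\e^{-h_i}\psi_i(\e^{h_0-h_1}t,\e)<\lambda<\varphi_i(t,\e)\ \text{ for some }t>0\big\}.
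\]

\begin{lemma}\label{emb}
For all $t,\e>0$ and $i=0,1$,
\begin{align}
\sup\{\|x\|_i:\supp x\subset D_i(t),\ \varrho_A(x)\le\e\}&\approx\varphi_i(t,\e),\label{embA}\\
\inf\{[y]_i:\supp y\subset E_i(t),\ \varrho_B(y)>\e\}&\approx\psi_i(t,\e).\label{embB}
\end{align}
Both extrema may be taken over nonnegative, finitely supported sequences.
\end{lemma}

\begin{proof}
The last statement follows by truncation. Translating the sequences, multiplying $A$ and $B$ by constants and using \eqref{inv}, we reduce to $t=\e=1$. We drop the subscript $i$ from the indices. If $p=\infty$, the supremum is $A^{-1}(1)$. If $q=\infty$, the half-line is $\{k\le0\}$ and the infimum is $B^{-1}(1/2)$. So let $p,q<\infty$.

Put $L=\{l\ge0\}$ if the half-line in question is $\{k\le0\}$, and $L=\{l\le0\}$ otherwise. Replacing the norms in \eqref{AiBi} by the corresponding sums over $z=2^l$, $l\in L$, changes $A_i^{-1}$ and $B_i^{-1}$ by bounded factors only.

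\emph{Proof of \eqref{embA}.} Let $H=\|(2^{lp}/A(2^l))\|_{\ell^a(L)}$. It suffices to show that the supremum is $\lesssim1$ if $H<1$, and $\gtrsim1$ if $H\ge1$; one then applies this to $A(\tau\,\cdot)$ for all $\tau>0$. By H\"older's inequality and its converse, $H$ is the best constant in
\begin{equation}\label{H1}
\|(2^{lp}M_l)\|_{\ell^{r/p}(L)}\le H\sum_{l\in L}A(2^l)M_l,\qquad M_l\ge0.
\end{equation}

Let $H<1$, so that $A(1)>1$, and let $\varrho_A(x)\le1$. If $x$ is supported in $\{k\ge0\}$, then all $|x_k|<1$, and \eqref{levels} and \eqref{H1} give $\|x\|_i\lesssim1$. If $x$ is supported in $\{k\le0\}$, the same argument handles the entries with $|x_k|\ge1$, while the other entries have norm $\lesssim1$.

Let $H\ge1$. Choose finitely many $M_l$ for which the left side of \eqref{H1} is $1$ and $\sum A(2^l)M_l\le2$. Let $f$ equal $2^l$ on a set of measure $M_l$ for each $l$, and vanish elsewhere. Then $x=\hat f$ has $\|x\|_i\approx1$ and $\varrho_A(x)\le4$. If $L=\{l\ge0\}$, then $\sum M_l\lesssim1$, so $x_k=0$ for $k$ beyond a constant $n$. If $L=\{l\le0\}$, then $x\le1$, so for a constant $n$ the part of $x$ with $k\ge-n$ has norm $\gtrsim1$. A translation by $n$ places and multiplication by a constant now give an admissible sequence of norm $\gtrsim1$.

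\emph{Proof of \eqref{embB}.} Here $H=\|(2^{-lq}B(2^l))\|_{\ell^b(L)}$ is the best constant in
\begin{equation}\label{H2}
\sum_{l\in L}B(2^l)M_l\le H\|(2^{lq}M_l)\|_{\ell^{s/q}(L)}.
\end{equation}
It suffices to show that the infimum is $\gtrsim1$ if $H\le1$, and $\lesssim1$ if $H>1$.

Let $H\le1$, so that $B(1)\le1$, and let $[y]_i\le1$. If $y$ is supported in $\{k\ge0\}$, then $|y|\le1$, and \eqref{levels} and \eqref{H2} give $\varrho_B(y)\lesssim1$. If $y$ is supported in $\{k\le0\}$, they handle the entries with $|y_k|>1$, and the others contribute at most $2$. Hence $\varrho_B(cy)\le1$.

Let $H>1$. If $B(1)>1$, take $y=\chi_{\{0\}}$. Otherwise, constructing a function from near-extremal $M_l$ as before, we get $y$ with $[y]_i\approx1$ and $\varrho_B(y)>1$. If $L=\{l\ge0\}$, then $y_k=0$ for $k$ beyond a constant. If $L=\{l\le0\}$, then $y\le1$, and the entries with $k\le-2$ contribute at most $1/2$ to $\varrho_B(y)$; we delete them. Again a bounded translation and multiplication by a constant finish the proof.
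\end{proof}

\subsection{}
The next observation will be used twice.

\begin{lemma}\label{peak}
Let $(e_j)$ be positive numbers indexed by a finite subset of $\Z$. Put $\bar e_j=\max_l2^{-|j-l|}e_l$ and $J=\{j:\bar e_j=e_j\}$. Then $\bar e_l\le2^{|j-l|}\bar e_j$, and $\sum_j\bar e_j\le3\sum_{j\in J}e_j$.
\end{lemma}

\begin{proof}
The triangle inequality gives the first assertion. It also shows that an $l$ attaining the maximum in $\bar e_j$ lies in $J$. So $\bar e_j\le\sum_{l\in J}2^{-|j-l|}e_l$, and we sum over $j$.
\end{proof}

\section{Interpolation results for the class $W$: sufficiency}

In this section the measure spaces are arbitrary and $T\in W$. Fix the least integer $d$ with $2^d\ge C_T$. By \eqref{ql},
\begin{equation}\label{qld}
\widehat{T(f+g)}_k\le C_T\big(\widehat{Tf}_{k-d}+\widehat{Tg}_{k-d}\big).
\end{equation}

\subsection{A Calder\'on-type theorem}
We first isolate the gain that is available when $s_i<r_i$.

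\begin{lemma}\label{gain}
Fix $i$. Let finitely many $f_j\in S(X,\mu)$ satisfy $\|\sum c_jf_j\|_{L_{p_i,r_i}}\le\|(c_j)\|_{\ell^{r_i}}$ for all real $c_j$. Let $\Delta_j\subset\Z$ be sets such that no integer lies in more than two of them. Then the numbers $\pi_j=[\chi_{\Delta_j}\widehat{Tf_j}]_i$ satisfy $\|(\pi_j)\|_{\ell^{1/h_i}}\lesssim1$.
\end{lemma}

\begin{proof}
If $h_i=0$, this is \eqref{ends}. Otherwise $s=s_i<r_i=r$. Given $c_j\ge0$ and signs $\sigma_j=\pm1$, put $g_\sigma=\sum\sigma_jc_jf_j$. If $\sigma'$ is obtained from $\sigma$ by reversing the $j$-th sign, then $2\sigma_jc_jf_j=g_\sigma-g_{\sigma'}$. Apply \eqref{qld} and homogeneity, and average over $\sigma$:
\[
(c_j\pi_j)^s\lesssim\mathbb E_\sigma\big[\chi_{\Delta_j-d}\widehat{Tg_\sigma}\big]_i^s .
\]
Summing over $j$ gives $\sum(c_j\pi_j)^s\lesssim\mathbb E_\sigma[\widehat{Tg_\sigma}]_i^s\lesssim\|(c_j)\|_{\ell^r}^s$. The converse of H\"older's inequality completes the proof.
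\end{proof}

\begin{theorem}\label{orbit}
Let $0\ne f\in S(X,\mu)$, $x=\hat f$ and $y=\widehat{Tf}$. There are $N\ge1$ and, for $0\le j<N$, positive numbers $t_j,\e_j,\lambda_{0,j},\lambda_{1,j}$ and sets $V_j,Q_j\subset\Z$, such that for $i=0,1$:
\begin{enumerate}
\item[(a)] $\sum_j\e_j\le1$, $\lambda_{0,j+1}\ge2\lambda_{0,j}$ and $\lambda_{1,j+1}\le\lambda_{1,j}/2$;
\item[(b)] no integer lies in more than three $V_j$, and $\|x\chi_{V_j\cap D_i(t_j)}\|_i\ge\lambda_{i,j}$;
\item[(c)] the $Q_j$ partition $\Z$, and $[y\chi_{Q_j}]_i\lesssim\e_j^{h_i}\lambda_{i,j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Two large constants $R$ and $H$ will be fixed in Step~3. Until then, implicit constants do not depend on them.

\emph{Step 1: discretization.} The sequence $x$ is bounded, and vanishes for large $k$. Put
\[
F_0(n)=\|x\chi_{\{k\le n\}}\|_0,\qquad F_1(n)=\|x\chi_{\{k\ge n\}}\|_1 .
\]
Start with $m_0=-\infty$ and $\alpha_0=0$. Given $m_j<\infty$, let $\beta_j=\|x\chi_{\{k>m_j\}}\|_1$, let $n_j$ be the largest integer with $F_1(n_j)\ge\beta_j/R$, and put
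\[
\alpha_{j+1}=RF_0(n_j),\qquad m_{j+1}=\sup\{m:F_0(m)\le\alpha_{j+1}\}.
\]
Note that $\beta_j>0$ as long as $m_j<\infty$. We have $m_j<n_j\le m_{j+1}$ and $x_{n_j}>0$. The process therefore stops with some $m_N=\infty$, and we set $\beta_N=0$. By construction,
\[
\alpha_{j+1}\ge R\alpha_j,\qquad \beta_{j+1}\le\beta_j/R,\qquad \|x\chi_{\{k\le m_j\}}\|_0\le\alpha_j .
\]

Put $n_{-1}=-\infty$, $n_N=n_{N+1}=\infty$, $t_j=2^{n_j\delta}$ and $V_j=\{k:n_{j-1}<k<n_{j+2}\}$. No integer lies in more than three $V_j$. Moreover,
\[
F_0(n_{j-1})\le F_0(n_j)/R,\qquad F_1(n_{j+2})\le\beta_j/R^2\le F_1(n_j)/R,
\]
where $F_0(-\infty)=F_1(\infty)=0$. So for large $R$, (b) holds with $\lambda_{0,j}=c\alpha_{j+1}/R$ and $\lambda_{1,j}=c\beta_j/R$. These numbers satisfy (a).

\emph{Step 2: splittings of $f$.} The sets $P_k=\{x_{k+1}<|f|\le x_k\}$ partition $\{f\ne0\}$ up to a null set, and $\mu(P_k)\le2^{k+1}$. For $0<j<N$, let $f_j^0$ be the restriction of $f$ to $\bigcup_{k\le m_j}P_k$, and let $f_j^1=f-f_j^0$. Then
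\begin{equation}\label{upper}
\Big\|\sum_jc_jf_j^0/\alpha_j\Big\|_{L_{p_0,r_0}}\lesssim\|(c_j)\|_{\ell^{r_0}},\qquad
\Big\|\sum_jc_jf_j^1/\beta_j\Big\|_{L_{p_1,r_1}}\lesssim\|(c_j)\|_{\ell^{r_1}} .
\end{equation}
Indeed, on $P_k$ with $m_{l-1}<k\le m_l$, the two sums are bounded in absolute value by
\[
\frac{x_k}{\alpha_l}\sum_{j\ge l}2^{l-j}|c_j|\qquad\text{and}\qquad\frac{x_k}{\beta_{l-1}}\sum_{j\le l-1}2^{j-l+1}|c_j|.
\]
The restriction of $x$ to this block has $\|\cdot\|_0\le\alpha_l$ and $\|\cdot\|_1\le\beta_{l-1}$, so \eqref{step} gives \eqref{upper}.

Let $z_j^i$ be the sequence with $k$-th entry $(\widehat{Tf_j^i})_{k-d}$. Then
\begin{equation}\label{yz}
y\le C_T(z_j^0+z_j^1),\qquad [z_j^0]_0\lesssim\alpha_j,\qquad[z_j^1]_1\lesssim\beta_j.
\end{equation}

\emph{Step 3: the numbers $\e_j$.} For $\alpha,\beta>0$ define
\[
\mathcal K(\alpha,\beta)=\inf_{G\subset\Z}\max\big([y\chi_G]_0/\alpha,\ [y\chi_{\Z\setminus G}]_1/\beta\big).
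\]
This function is finite, nonincreasing in each variable and homogeneous of degree $-1$. Hence it is continuous. Taking $G=\{z_j^0\ge z_j^1\}$ and using \eqref{yz}, we get $\mathcal K(\alpha_j,\beta_j)\le H$ if $H$ is large. For $0<j<N$ let
\[
e_j=\min\{\e\in[1/N,1]:\mathcal K(\e^{h_0}\alpha_j,\e^{h_1}\beta_j)\le H\}.
\]
Take $\bar e_j$ and $J$ from Lemma~\ref{peak}. Put $\alpha_j'=\bar e_j^{\,h_0}\alpha_j$, $\beta_j'=\bar e_j^{\,h_1}\beta_j$ and $R'=2^{-h_0-h_1}R$, and assume $R'\ge2$. Then $\alpha'_{j+1}\ge R'\alpha_j'$ and $\beta'_{j+1}\le\beta_j'/R'$.

Since $\mathcal K(\alpha_j',\beta_j')\le H$, there are sets $G_j$ with
\begin{equation}\label{G}
[y\chi_{G_j}]_0\lesssim H\alpha_j',\qquad[y\chi_{\Z\setminus G_j}]_1\lesssim H\beta_j' .
\end{equation}
As the $\alpha'_j$ grow geometrically, \eqref{G} survives the replacement of $G_j$ by $\bigcup_{l\le j}G_l$. So we may assume that $\emptyset=G_0\subset G_1\subset\dots\subset G_N=\Z$. No integer lies in more than two of the sets $\Delta_j=G_{j+1}\setminus G_{j-1}$. Put
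\[
\pi_{0,j}=[z_j^0\chi_{\Delta_j}]_0/\alpha_j,\qquad\pi_{1,j}=[z_j^1\chi_{\Delta_j}]_1/\beta_j .
\]
By \eqref{upper} and Lemma~\ref{gain}, applied to the sets $\Delta_j-d$, we have $\|(\pi_{i,j})_j\|_{\ell^{1/h_i}}\le C_1$.

Let $j\in J$ and $e_j>1/N$. By continuity, $\mathcal K(\alpha_j',\beta_j')=H$. Test this infimum with
\[
G=G_{j-1}\cup\big(\Delta_j\cap\{z_j^0\ge z_j^1\}\big).
\]
Using \eqref{G} for $j\pm1$ outside $\Delta_j$, and \eqref{yz} on $\Delta_j$, we obtain
\[
H\le C_2\big(H/R'+e_j^{-h_0}\pi_{0,j}+e_j^{-h_1}\pi_{1,j}\big).
\]
Neither $C_1$ nor $C_2$ depends on $R$ or $H$. Now fix $R$ and $H$ so large that, in addition, $R'\ge2C_2$ and $H>4C_1C_2$. Then $e_j^{h_i}<\pi_{i,j}/C_1$ for at least one $i$. This forces $h_i>0$ and $e_j<(\pi_{i,j}/C_1)^{1/h_i}$. Hence the $e_j$ under consideration have sum at most $2$. Those equal to $1/N$ have sum at most $1$. By Lemma~\ref{peak}, $\sum_{0<j<N}\bar e_j\le9$.

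Finally, put $\bar e_0=\bar e_N=1$, $\e_j=(\bar e_j+\bar e_{j+1})/20$ and $Q_j=G_{j+1}\setminus G_j$. Then $\sum\e_j\le1$. Property (c) follows from \eqref{G}, together with $[y]_0\lesssim\alpha_N$ and $[y]_1\lesssim\beta_0$, which are consequences of \eqref{ends}.
\end{proof}

\subsection{The Orlicz norm inequality}

\begin{proposition}\label{suff}
If condition $(2)$ of Theorem~\ref{A} holds, there is $C$, depending only on $A$, $B$ and the indices, such that $\|Tf\|_B\lesssim C\|f\|_A$ for all $T\in W$ and $f\in S(X,\mu)$.
\end{proposition}

\begin{proof}
The sets $\Omega_i(C)$ decrease as $C$ increases. If $(\e,\lambda)$ belongs to all of them, then so does every point of $\{\e\}\times(0,\lambda)$, a segment of infinite $d\lambda/\lambda$ measure. By (2), this happens only for a null set of $\e$. So we may fix $C$ with $|\Omega_0'(C)|+|\Omega_1'(C)|\le1/8$.

By homogeneity, it suffices to show that $\|Tf\|_B\lesssim C$ when $f\neq0$ and $\int A(|f|)\le1/48$. Apply Theorem~\ref{orbit} and put $\zeta_j=\e_j/8+\varrho_A(x\chi_{V_j})$. By \eqref{hat}, $\sum\zeta_j\le1/4$. By (b) and \eqref{embA},
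\begin{equation}\label{lam}
c\lambda_{i,j}\le\varphi_i(t_j,\eta)\qquad\text{for all }\eta\ge\zeta_j .
\end{equation}
For fixed $i$, the intervals $\Sigma_{i,j}=(c\lambda_{i,j}/2,c\lambda_{i,j})$ are disjoint. The numbers
\[
\omega_j=\sum_{i=0}^1\big|\Omega_i'(C)\cap((0,1)\times\Sigma_{i,j})\big|
\]
therefore have sum at most $1/8$.

The set of $\eta$ such that $\{\eta\}\times\Sigma_{i,j}\subset\Omega_i'(C)$ for some $i$ has measure at most $\omega_j/\log2\le2\omega_j$. Choose $\eta_j\in(\zeta_j,2\zeta_j+2\omega_j)$ outside this set. Then $\sum\eta_j<1$. Put $\tau_j=\eta_j^{h_0-h_1}t_j$. For each $i$, some $\lambda\in\Sigma_{i,j}$ has $(\eta_j,\lambda)\notin\Omega_i'(C)$. In view of \eqref{lam}, this implies
\[
0<\lambda\le C\eta_j^{-h_i}\psi_i(\tau_j,\eta_j).
\]
Since $\e_j\le8\eta_j$, property (c) gives $[y\chi_{Q_j}]_i\lesssim C\psi_i(\tau_j,\eta_j)$ for $i=0,1$. By \eqref{embB}, there is $K\approx C$ such that
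\[
\varrho_B\big(y\chi_{Q_j\cap E_i(\tau_j)}/K\big)\le\eta_j\qquad\text{for all }i,j.
\]
The sets $Q_j\cap E_i(\tau_j)$ cover $\Z$. Hence $\int B(|Tf|/K)\le\varrho_B(y/K)\le2$, and $\|Tf\|_B\lesssim C$.
\end{proof}

\begin{remark}
The definition in \cite{KRS} does not include the homogeneity in \eqref{ql}. When $h_0=h_1=0$, as there, we do not need it either. Lemma~\ref{gain} is then replaced by \eqref{yz}, and $f$ can be normalized by passing to the operator $g\mapsto T(ag)/a$, which has the same constant $C_T$.
\end{remark}

\section{Interpolation results for the class $W$: necessity}

\subsection{Test operators}
We treat two settings at once. In the \emph{general setting}, an admissible functional is one of the form $\Lambda(\xi)=\|w\xi\|_i$, with $i\in\{0,1\}$ and $w\ge0$ finitely supported. In the \emph{linear setting}, the indices are as in the last sentence of Theorem~\ref{A}, and an admissible functional is a positive linear functional of finitely many coordinates. In either setting, given $i$ and a finitely supported $x\ge0$, there is an admissible $\Lambda$ with
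\begin{equation}\label{norming}
\Lambda(x)=\|x\|_i,\qquad|\Lambda(\xi)|\le\|\xi\chi_{\supp x}\|_i\quad\text{for all }\xi.
\end{equation}

A \emph{test operator} is a finite sum $\Gamma\xi=\sum_j\Lambda_j(\xi)y^j$, with admissible $\Lambda_j$ and finitely supported $y^j\ge0$, such that $[\Gamma\xi]_i\le\|\xi\|_i$ for $i=0,1$. Test operators are monotone on nonnegative sequences. They are pointwise quasilinear, with a constant depending only on $r_0,r_1$.

\begin{proposition}\label{test}
If $|\Omega_i(C)|=\infty$ for some $i$, there are a test operator $\Gamma$ and a finitely supported $x\ge0$ with $\|x\|_A\lesssim1$ and $\|\Gamma x\|_B\gtrsim C$.
\end{proposition}

\begin{proof}
Let $R\ge2^{1+h_i}$ be a large constant which is a power of $2$. There is $a>0$ such that, with $\lambda_j=aR^j$, the part of $\Omega_i'(C)$ over $\bigcup_{j\in\Z}[\lambda_j,2\lambda_j)$ has infinite measure. So for finitely many $j$ we can pick a point of $\Omega'_i(C)$ with first coordinate $\e_j$ and second coordinate in $[\lambda_j,2\lambda_j)$, in such a way that $1\le\sum\e_j\le2$. By Lemma~\ref{peak}, after discarding some $j$,
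\begin{equation}\label{slow}
\tfrac13\le\sum_j\e_j\le2,\qquad\e_l\le2^{|j-l|}\e_j .
\end{equation}
Let $t_j$ be as in the definition of $\Omega_i'(C)$, and let $\tau_j=\e_j^{h_0-h_1}t_j$. Lemma~\ref{emb} provides nonnegative, finitely supported $x^j$ and $y^j$, supported in $D_i(t_j)$ and $E_i(\tau_j)$ respectively, with
\[
\varrho_A(x^j)\le\e_j<\varrho_B(y^j),\qquad\|x^j\|_i=c\lambda_j,\qquad[y^j]_i\lesssim\e_j^{h_i}\lambda_j/C .
\]

\emph{The domain.} Let $\tilde x^j$ be the restriction of $x^j$ to the set where $x^j>2\max_{l<j}x^l$, an empty maximum being $0$. The deleted part has norm $\lesssim\lambda_j/R$, so $\|\tilde x^j\|_i\approx\lambda_j$ if $R$ is large. Put $x=\max_j\tilde x^j$; then $\varrho_A(x)\le2$. Put $w_j=\tilde x^j/x$, with $0/0=0$. At any fixed coordinate, the nonzero values of $w_j$ are at most $1$, and each is at least twice the preceding one. Consequently,
\begin{equation}\label{w}
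\big\|(\|w_j\xi\|_{i'})_j\big\|_{\ell^{r_{i'}}}\lesssim\|\xi\|_{i'},\qquad i'=0,1 .
\end{equation}
Take $\Lambda$ from \eqref{norming} for $\tilde x^j$, and let $\Lambda_j(\xi)=\Lambda(w_j\xi)/\|\tilde x^j\|_i$. Then $\Lambda_j(x)=1$ and, by \eqref{half},
\begin{equation}\label{Lam}
|\Lambda_j(\xi)|\lesssim\lambda_j^{-1}t_j^{i'-i}\|w_j\xi\|_{i'},\qquad i'=0,1.
\end{equation}

\emph{The target.} Put $y=(\sum_j(y^j)^\gamma)^{1/\gamma}$. Since $B(y_k^j)\le(y_k^j/y_k)^\gamma B(y_k)$, we have
\[
\varrho_B(y)\ge\sum_j\varrho_B(y^j)\ge1/3.
\]
Let $Q_j$ be the set of $k$ for which $j$ is the largest index with $y_k^j>0$. These sets partition $\supp y$, and $Q_j\subset E_i(\tau_j)$. Only the $y^l$ with $l\le j$ contribute to $y$ on $Q_j$. For such $l$, \eqref{slow} gives $\e_l^{h_i}\lambda_l\le2^{l-j}\e_j^{h_i}\lambda_j$. Hence $[y\chi_{Q_j}]_i\lesssim\e_j^{h_i}\lambda_j/C$ and, by \eqref{half},
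\begin{equation}\label{yQ}
[y\chi_{Q_j}]_{i'}\lesssim\tau_j^{i-i'}\e_j^{h_i}\lambda_j/C=t_j^{i-i'}\e_j^{h_{i'}}\lambda_j/C,\qquad i'=0,1 .
\end{equation}

Define $\Gamma\xi=c'C\sum_j\Lambda_j(\xi)y\chi_{Q_j}$. From \eqref{Lam}, \eqref{yQ}, H\"older's inequality and \eqref{w},
\[
[\Gamma\xi]_{i'}\lesssim c'\big\|(\e_j^{h_{i'}}\|w_j\xi\|_{i'})_j\big\|_{\ell^{s_{i'}}}\lesssim c'\|\xi\|_{i'},\qquad i'=0,1 .
\]
So $\Gamma$ is a test operator for a small constant $c'$, and $\Gamma x=c'Cy$.
\end{proof}

\subsection{Proof of the main Theorem}
Suppose that each of $X,Y$ is either nonatomic and of positive measure, or $\mathbb N$ with counting measure. There are disjoint sets $P_k\subset X$, $k\in Z_X$, with $\mu(P_k)=2^k$. Here $Z_X=\Z$ if $X$ is nonatomic of infinite measure, $Z_X=\{k\le k_0\}$ if $\mu(X)<\infty$, and $Z_X=\{k\ge0\}$ if $X=\mathbb N$. Choose $P_k'\subset Y$, $k\in Z_Y$, in the same way.

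\begin{lemma}\label{unif}
Suppose that every $T\in W$, or in the linear setting every positive linear $T\in W$, is bounded from $L_A$ to $L_B$. Then there is $K$ such that
\[
\|\chi_{Z_Y}\Gamma x\|_B\le K\|x\|_A
\]
for all test operators $\Gamma$ and all $x\ge0$ with finite support contained in $Z_X$.
\end{lemma}

\begin{proof}
Fix $0<\eta<\min(1,p_0)$, and put
\[
(Uf)_k=\Big(2^{-k}\int_{P_k}|f|^\eta d\mu\Big)^{1/\eta}\quad(k\in Z_X),\qquad Vy=\sum_{k\in Z_Y}y_k\chi_{P_k'},
\]
with $(Uf)_k=0$ for $k\notin Z_X$. In the linear setting, take instead $\eta=1$ and $(Uf)_k=2^{-k}\int_{P_k}f\,d\mu$. We have $|(Uf)_k|^\eta\le\sum_{l<k}2^{l-k}\hat f_l^{\,\eta}$. This gives $\|Uf\|_i\lesssim\|f\|_{L_{p_i,r_i}}$ when $\eta<p_i$, and the same bound is obvious when $\eta=p_i=r_i=1$. By \eqref{step}, $\|Vy\|_{L_{q_i,s_i}}\lesssim[y]_i$.

If the conclusion fails, choose $\Gamma_n$ and $x^n$ for which the ratio of the two norms exceeds $4^n$. The operator $T=V\big(\sum_{n\ge1}2^{-n}\Gamma_n\big)U$ is pointwise quasilinear and satisfies \eqref{ends}. In the linear setting it is positive and linear. The simple function $f_n=\sum_kx_k^n\chi_{P_k}$ has $Uf_n=x^n$ and $\|f_n\|_A=\|x^n\|_A$. Since $Tf_n\ge2^{-n}V\Gamma_nx^n$, we get $\|Tf_n\|_B>2^n\|f_n\|_A$, a contradiction.
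\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{suff} shows that (2) implies (1). Conversely, assume (1), or its linear version. As $Z_X=Z_Y=\Z$, Lemma~\ref{unif} and Proposition~\ref{test} show that both $|\Omega_i(C)|$ are finite for large $C$.
\end{proof}

\section{Interpolation pairs in particular cases}

\subsection{The cases $\kappa_0,\kappa_1\ge0$ and $\kappa_0=\kappa_1<0$}

\begin{proof}[Proof of Theorem~\ref{B}]
For $1/2<\e<1$, \eqref{inv} gives $\e^{-\kappa_i}\psi_i(\e^{\kappa_0-\kappa_1}t)\lesssim\psi_i(t)$. Therefore
\[
|\Omega_i(C)|\ge\frac12\log\frac{c\,\varphi_i(t)}{C\psi_i(t)}\qquad\text{for every }t>0,
\]
and \eqref{point} is necessary.

Now assume \eqref{point}, and let implicit constants depend on its constant as well. We claim that
\begin{equation}\label{cross}
\psi_0(t')\gtrsim\min(1,t'/t)\,\varphi_0(t),\qquad\psi_1(t')\gtrsim\min(1,t/t')\,\varphi_1(t).
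\end{equation}
Let $x$ have finite support in $D_0(t)$, with $\varrho_A(x)\le1$ and $\lambda=\|x\|_0>0$. Let $n$ be the least integer with $\|x\chi_{\{k\le n\}}\|_0\ge c\lambda$. If $c$ is small, then also $\|x\chi_{\{k\ge n\}}\|_0\gtrsim\lambda$, so $\|x\chi_{\{k\ge n\}}\|_1\gtrsim\lambda/t$ by \eqref{half}. With $t_*=2^{n\delta}$, \eqref{embA} and \eqref{point} give
\[
\psi_0(t_*)\gtrsim\lambda,\qquad\psi_1(t_*)\gtrsim\lambda/t .
\]
Let $y$ be supported in $E_0(t')$, with $\varrho_B(y)>1$. Then $\varrho_B(y\chi_{E_i(t_*)})>1/2$ for some $i$, whence $[y]_i\gtrsim\psi_i(t_*)$ by \eqref{embB}. Since $[y]_0\gtrsim t'[y]_1$, in both cases $[y]_0\gtrsim\min(1,t'/t)\lambda$. Lemma~\ref{emb} now gives the first inequality in \eqref{cross}. The second is proved in the same way, with the endpoints interchanged and the order of $\Z$ reversed.

Taking $t'=\e^{\kappa_0-\kappa_1}t$ in \eqref{cross}, we find
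\[
\e^{-\kappa_i}\psi_i(\e^{\kappa_0-\kappa_1}t)\gtrsim\min(\e^{-\kappa_0},\e^{-\kappa_1})\,\varphi_i(t).
\]
If $\kappa_0,\kappa_1\ge0$, the sets $\Omega_i(C)$ are therefore empty for large $C$. For the insufficiency of \eqref{point} when some $\kappa_i<0$, see Example~\ref{ex}.

Finally, let $\kappa_0=\kappa_1=-\kappa<0$, and let $g_i(\lambda)$ be the supremum in \eqref{MR}, with $\sup\emptyset=0$. Then
\[
|\Omega_i(C)|=\int_0^\infty\min\big(1,C^{-1/\kappa}g_i(\lambda)\big)\frac{d\lambda}\lambda.
\]
So \eqref{MR} is sufficient. It is necessary because \eqref{point} makes $g_i$ bounded.
\end{proof}

\subsection{The case $p_i=q_i$}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $\kappa_i=h_i\ge0$ and $\delta=\delta'$. By Theorem~\ref{B}, (1) is equivalent to $A_i^{-1}\le CB_i^{-1}$ for $i=0,1$. Up to a change of $C$, this says that $B_i(t)\le A_i(Ct)$ for all $t$. A change of variable in \eqref{AiBi} turns these inequalities into (3).

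Clearly (2) implies (1). Assume (1), and let $T\in W$. Dividing both $\mu$ and $\nu$ by the same number $M>0$ leaves $C_T$ unchanged, because $p_i=q_i$. So Proposition~\ref{suff} gives $K$, independent of $M$, such that $2\|Tf\|_B\le K\|f\|_A$ for the new measures. If $M>\int A(K|f|)\,d\mu$, it follows that $\int B(|Tf|)\,d\nu\le M$. This proves (2).
\end{proof}

\subsection{Finite measure spaces and sequence spaces}
Let $0<\eta<\min(\gamma,p_0,q_0,q_1)$. Put $A^\sharp=A$ and $B^\flat=B$, with the following exceptions:
\begin{align*}
A^\sharp(t)&=A(t)+t^\eta&&\text{if }\mu(X)<\infty,& A^\sharp&=A+\infty\cdot\chi_{(1,\infty)}&&\text{if }X=\mathbb N,\\
B^\flat&=B\chi_{(1,\infty)}&&\text{if }\nu(Y)<\infty,& B^\flat(t)&=\min(B(t),t^\eta)&&\text{if }Y=\mathbb N.
\end{align*}
These are Orlicz functions. They define the same spaces $L_A(X,\mu)$ and $L_B(Y,\nu)$, with equivalent gauges.

\begin{theorem}\label{D}
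Let each of $X,Y$ be either nonatomic and of positive measure, or $\mathbb N$ with counting measure. Then Theorem~\ref{A} remains true, provided the sets $\Omega_i(C)$ are formed with $A^\sharp$ and $B^\flat$.
\end{theorem}

\begin{proof}
We write $A,B$ for $A^\sharp,B^\flat$, and allow constants to depend on all the data. Sufficiency is Proposition~\ref{suff}. For necessity, by Proposition~\ref{test}, it is enough to remove $Z_X$ and $Z_Y$ from the conclusion of Lemma~\ref{unif}. All sequences below are nonnegative and finitely supported. The modifications of $A$ and $B$ ensure that
\begin{equation}\label{out}
\|x\|_0+\|x\|_1\lesssim\|x\|_A\ \text{ if $x=0$ on }Z_X,\qquad
\|y\|_B\lesssim\min([y]_0,[y]_1)\ \text{ if $y=0$ on }Z_Y .
\end{equation}

Fix $k\in Z_X$ and $k'\in Z_Y$. Apply Lemma~\ref{unif} to multiples of $\xi\mapsto\xi_ky$ (with $|\xi_k|$ in the general setting), and use \eqref{out}. This gives
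\begin{equation}\label{cap}
\|y\|_B\lesssim[y]_0+[y]_1\qquad\text{for all }y.
\end{equation}
Next, let $x$ be supported in $Z_X$, and take $\Lambda$ from \eqref{norming} for $x\chi_{D_i(1)}$. By \eqref{half}, a fixed multiple of $\xi\mapsto\Lambda(\xi)\chi_{\{k'\}}$ is a test operator. Lemma~\ref{unif} therefore gives
\begin{equation}\label{sum}
\|x\chi_{D_i(1)}\|_i\lesssim\|x\|_A,\qquad i=0,1 .
\end{equation}

For an arbitrary $x$ and a test operator $\Gamma$, put $x'=x\chi_{Z_X}$. Then, pointwise,
\[
\Gamma x\lesssim\chi_{Z_Y}\Gamma x'+\Gamma(x-x')+\sum_{i=0}^1\chi_{\Z\setminus Z_Y}\Gamma(x'\chi_{D_i(1)}).
\]
The gauge $\|\cdot\|_B$ of each term is $\lesssim\|x\|_A$. For the first term this is Lemma~\ref{unif}. For the second, use \eqref{cap} and \eqref{out}. For the last two, use \eqref{out} and \eqref{sum}.
\end{proof}

\section{On the gap between the pointwise and the integral condition}

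\begin{example}\label{ex}
Let the measure spaces be as in Theorem~\ref{A}. For $0<\theta<1$ put
\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1},\qquad\kappa_\theta=(1-\theta)\kappa_0+\theta\kappa_1 .
\]
Write $\Log t=1+|\log t|$, and take Orlicz functions $A(t)\approx t^p(\Log t)^\sigma$ and $B(t)=t^q$, where $\sigma\in\mathbb R$. Constants may now depend on $\theta$ and $\sigma$.

Since $p$ and $q$ lie strictly between the endpoint exponents, $A_i\approx A$ and $B_i\approx B$. Hence
\[
\varphi_i(t)\approx t^{\theta-i}(\Log t)^{-\sigma/p},\qquad
\e^{-\kappa_i}\psi_i(\e^{\kappa_0-\kappa_1}t)\approx\e^{-\kappa_\theta}t^{\theta-i}.
\]
In particular, \eqref{point} holds exactly when $\sigma\ge0$.

The infimum of $t^{\theta-i}$ over $\{t:\varphi_i(t)>\lambda\}$ is comparable to $\lambda(\Log\lambda)^{\sigma/p}$. So, up to a change of $C$ by a bounded factor, both sets $\Omega_i(C)$ are given by
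\[
0<\e<1,\qquad C\e^{-\kappa_\theta}<(\Log\lambda)^{-\sigma/p}.
\]
By Theorem~\ref{A}, $(A,B)$ is an interpolation pair if and only if
\[
\kappa_\theta\ge0\ \text{ and }\ \sigma\ge0,\qquad\text{or}\qquad\kappa_\theta<0\ \text{ and }\ \sigma>p|\kappa_\theta| .
\]
If one of $\kappa_0,\kappa_1$ is negative, then $\kappa_\theta<0$ for some $\theta$. The pairs with $0\le\sigma\le p|\kappa_\theta|$ then satisfy \eqref{point} without being interpolation pairs. This completes the proof of Theorem~\ref{B}.
\end{example}

\end{document}
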